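# What a Bell test certifies about an entanglement-conserving frequency converter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency converters for polarization-entangled photons are commonly verified by a Clauser-Horne-Shimony-Holt (CHSH) test. The best conversion fidelity that a CHSH value $S$ guarantees, when neither source nor analyzers are trusted, has remained unknown. Here we determine it. For a lossy, heralded converter it is $\tfrac12(1+\sqrt{S^2/4-1})$, and we also obtain the exact trade-off with efficiency. For deterministic operation it is $\tfrac12+(S-2)/(4\sqrt2-4)$ whenever $S\ge 2/\cos(\pi/8)\approx2.165$. Explicit converters attain both bounds. Applied to published data, the first bound raises the calibration-independent fidelity of a frequency converter from 84% to 91%.

---

The nodes and fibers of a quantum network work at different wavelengths, so photons must change color without losing their entanglement. Ramelow *et al.* [1] achieved this for polarization entanglement by up-converting from 810 nm to 532 nm in two crossed crystals. They gave two kinds of evidence. A CHSH value [2] of $S=2.615\pm0.027$ showed that entanglement survived, and tomography measured how well it was transferred. Later converters reach device efficiencies of about 57% [3]. Tomographic fidelities, however, rely on calibrated probe states and analyzers, and on the assumption that the light is a qubit.

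Self-testing removes these assumptions and turns the Bell value itself into a fidelity of the device [4]. Bock *et al.* [5] certified a frequency converter in this way, and Sekatski *et al.* [6] developed the theory for any device meant to transmit a qubit (see also [7,8]). Both start from Kaniewski's bound on the fidelity of the output *state* [9],

$$
F_K=\frac12+\frac12\,\frac{S-S_K}{2\sqrt2-S_K},\qquad S_K=\frac{16+14\sqrt2}{17}\approx2.106 .
$$

For a lossy converter they certify the fidelity $F_K$. For deterministic operation, Ref. [6] certifies $(F_K+\sqrt{2F_K-1})/2$, which exceeds the classical value $1/2$ only for $S>2.23$. An additional, perfect Bell test of the source raises this to $F_K$. Better state bounds would help only a little. The state fidelity guaranteed under local channels stays below the straight line from $(2,\frac12)$ to $(2\sqrt2,1)$ [9], and it can be trivial at $S\approx2.05$ [10].

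Here we bound the converter directly and obtain the optimal certificates. A user of a converter may choose what to send into it, whereas the holder of a state has no such choice. The two curves that emerge are known from a different problem: Bardyn *et al.* [11] found them for two-qubit states and for states processed with classical communication. We show that they hold for a converter of unknown dimension, with no communication bypassing it, and we find the exact interpolation between them. The main difficulty is the deterministic case, where an unbalanced source cannot be corrected by a filter.

We use the model of Refs. [5,6]. A source prepares a state $\rho$ of arbitrary finite dimension, the same in every round. Alice measures one of two binary observables $A_0,A_1$. The other system passes through the converter $\mathcal E$, after which Bob measures $B_0$ or $B_1$. The map $\mathcal E$ is completely positive (CP) and trace non-increasing. It succeeds with probability $p=\operatorname{tr}(\mathrm{id}\otimes\mathcal E)(\rho)>0$, and $S$ is the mean of

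$$
W=A_0\otimes(B_0+B_1)+A_1\otimes(B_0-B_1)
$$

conditioned on success. Inefficient detectors are included if their no-click operators do not depend on the setting (weak fair sampling [12]). In that case $\rho$ is conditioned on Alice's click, and Bob's detection filter is counted as part of $\mathcal E$.

A black box is compared with an ideal converter through an *interface*. This consists of an injection $V$ from a qubit to the input and an extraction $\Lambda$ from the output to a qubit, both CP and trace non-increasing. With $|\phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $\Omega=(\mathrm{id}\otimes\Lambda\mathcal EV)(\phi^+)$, define

$$
P=\operatorname{tr}\Omega,\qquad F=\frac{\langle\phi^+|\Omega|\phi^+\rangle}{P},\qquad \eta=\frac{P}{P_{\rm in}},
$$

where $P_{\rm in}=\operatorname{tr}V(\mathbb 1/2)$. The success probability $P$ and fidelity $F$ are those of Refs. [5,6], and $\eta$ is the efficiency per successful injection. We also consider *schedules*, in which randomness shared in advance selects one of several interfaces, so that $\Omega$ and $P_{\rm in}$ are averaged. We write $X,Y,Z$ for the Pauli matrices and, for $2<S\le2\sqrt2$,

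$$
\kappa=\sqrt2-1,\qquad \nu=\frac{S-2}{2\kappa},\qquad c=\sqrt{S^2/4-1}.
$$

Convexity gives $\sqrt{1+\xi^2}\le1+\kappa\xi$ on $[0,1]$, so $\nu\le c$.

Our first result concerns heralded conversion. *For every $S>2$ and $0<u\le1$ there is a schedule of at most two interfaces with*

$$
P_{\rm in}=\tfrac12,\qquad \eta=up,\qquad F\ge\frac12+\frac12\min\Big\{\frac{\nu}{u},\,c\Big\}. \tag{1}
$$

*For all $S$, $p$ and $u$ there is a converter for which no schedule with $\eta\ge up$ has a higher fidelity. The largest value, $(1+c)/2$, is also reached by a single interface with $P>0$.*

At $u=1$ the success probability is $p/2$, as in Refs. [5,6], and the fidelity is already higher for all $S<2\sqrt2$. At $u=\nu/c$ the fidelity is as high as if the dimension were trusted.

To derive Eq. (1), we make the measurements projective by appending ancillas and apply Jordan's lemma [13]. Each party's space splits into qubit blocks, labeled $j$ for Alice and $k$ for Bob, on which both observables are real unit combinations of $X$ and $Z$. One-dimensional blocks are padded to qubits, and Bob's embedding is made part of the extraction. In each pair of blocks, $W$ is a real combination of $XX,XZ,ZX,ZZ$. The squares of its coefficients sum to 4, because the sum and difference of Bob's Bloch vectors are orthogonal and their squared lengths add up to 4.

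Let $q_j$ be the probability of Alice's block $j$, and let $\rho_j$ be the source state conditioned on it. As in Ref. [6], the Schmidt decomposition of a purification gives

$$
\rho_j=(\mathrm{id}\otimes\Xi_j)(\psi_j),\qquad |\psi_j\rangle=(\mathbb 1\otimes G_j)|\phi^+\rangle, \tag{2}
$$

where $\Xi_j$ is a trace-preserving channel with a qubit input and $\operatorname{tr}G_j^\dagger G_j=2$. Hence $V_j=\frac12\Xi_j(G_j\cdot G_j^\dagger)$ is an injection with $P_{\rm in}=\frac12$ that turns $\phi^+$ into $\rho_j/2$. If we use it with probability $q_j$ and measure $k$ after the converter, we obtain two-qubit states $\tau_{jk}$ with probabilities $pw_{jk}/2$. The weights $w_{jk}$ sum to one, and the CHSH values of these states obey $\sum w_{jk}S_{jk}=S$.

In a given pair of blocks, local unitaries bring $W$ to the form $\gamma_1ZZ+\gamma_2XX$ with $\gamma_1\ge\gamma_2\ge0$ and $\gamma_1^2+\gamma_2^2=4$. Two Bell states have the eigenvalues $\gamma_1\pm\gamma_2$, and the other eigenvalues are not positive. Let $f\ge f'$ be the populations of these two states in $\tau_{jk}$. The Cauchy-Schwarz inequality gives $S_{jk}\le\sqrt{8(f^2+f'^2)}$, and $f'\le\min\{f,1-f\}$. With $\xi_{jk}=2f-1$ this is the qubit bound of Ref. [11], extended to negative $\xi$:

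$$
S_{jk}\le2g(\xi_{jk}),\qquad g(\xi)=\begin{cases}\sqrt{1+\xi^2},&\xi\ge0,\\ 1+\xi,&\xi\le0.\end{cases} \tag{3}
$$

A unitary on Bob's qubit alone turns the more populated Bell state into $\phi^+$.

The extraction applies this unitary and keeps the blocks with the largest $\xi_{jk}$, up to total weight $u$. The last block is kept with a suitable probability if necessary. Then $\eta=up$ and $2F-1=\bar\xi$, the mean over the kept blocks. Let $\theta$ be the smallest kept value. If $\theta\ge c$, then $\bar\xi\ge c$. If $\theta\le0$, we use $g\le1$ on discarded blocks and $g\le1+\kappa\xi$ on kept ones. This gives $S/2\le1+\kappa u\bar\xi$, that is, $\bar\xi\ge\nu/u$.

For $0<\theta<c$, discarded blocks have $g\le g(\theta)$, while kept blocks lie below the chord from $\theta$ to 1:

$$
g(\xi)\le g(\theta)+\frac{\xi-\theta}{H(\theta)},\qquad H(\theta)=\frac{1-\theta}{\sqrt2-g(\theta)}=\frac{\sqrt2+g(\theta)}{1+\theta}.
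$$

Averaging and using $S/2=g(c)$, we find

$$
u\bar\xi\ge u\theta+1-\theta-\big[\sqrt2-g(c)\big]H(\theta). \tag{4}
$$

The derivative $H'=-[\sqrt2+(1-\theta)/g(\theta)]/(1+\theta)^2$ increases on $[0,1]$, so the right side of Eq. (4) is concave in $\theta$. It equals $\nu$ at $\theta=0$ and $uc$ at $\theta=c$. Therefore $u\bar\xi\ge\min\{\nu,uc\}$.

So far the schedule has one interface for each $j$. Each interface defines a point $(P,PF)$ in the plane, and the schedule lies in their convex hull. The point on the upper boundary of the hull with the same $P$ is a mixture of at most two interfaces. This proves Eq. (1).

Without shared randomness, fix $2<S'\le S$, keep only blocks with $S_{jk}\ge S'$, and use the single $j$ that succeeds most often. The kept weight is positive. For $S'<S$ it is at least $(S-S')/(2\sqrt2-S')$, since $S_{jk}\le2\sqrt2$. By Eq. (3), one interface therefore achieves

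$$
F\ge\frac{1+\sqrt{S'^2/4-1}}2,\qquad P\ge\frac p2\,\frac{S-S'}{2\sqrt2-S'}, \tag{5}
$$

and the choice $S'=S$ gives $F\ge(1+c)/2$ with $P>0$.

Two converters show that Eq. (1) is optimal. Both succeed with probability $p$ for every input, and both are tested with $\rho=\phi^+$, $A_0=Z$ and $A_1=X$. The first transmits the qubit intact with probability $\nu$, measures $Z$ otherwise, and flags which case occurred. Bob measures $(Z\pm X)/\sqrt2$ in the first case and $Z$ in the second, obtaining $2\sqrt2\nu+2(1-\nu)=S$. Under any interface the measured part of $\Omega$ is separable and has fidelity at most $1/2$. The intact part has trace at most $\nu pP_{\rm in}$. Thus

$$
(2F-1)P\le\nu pP_{\rm in}, \tag{6}
$$

which gives $2F-1\le\nu/u$ whenever $\eta\ge up$.

The second converter applies $Z$ with probability $(1-c)/2$, as an unstable phase between two conversion crystals would. The observables $(Z\pm cX)/\sqrt{1+c^2}$ yield the value $S$. For any $2\times2$ matrix $G$, the vector $|v\rangle=(\mathbb 1\otimes G)|\phi^+\rangle$ satisfies

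$$
2|\langle\phi^+|v\rangle|^2-\langle v|v\rangle\le|\det G|\le\langle v|v\rangle,
$$

as its singular values show. Let $D=\sum|\det LK|$, summed over the Kraus operators $K$ of $V$ and $L$ of $\Lambda$. The right inequality, applied to $LK$ and $LZK$, gives $P\ge pD$. The same channel is also a mixture of the identity, with weight $c$, and a $Z$ measurement, whose Kraus operators have zero determinant. The left inequality therefore gives $(2F-1)P\le cpD\le cP$. This bound and Eq. (6) are linear in $\Omega$ and $P_{\rm in}$, so they extend to all schedules.

Heralded interfaces may compensate a polarization-dependent response by discarding photons. The more demanding certificate allows no discarding anywhere, and it is our second result. *If $\mathcal E$ is trace preserving and $S\ge S_0=2/\cos(\pi/8)$, there is a single trace-preserving interface with*

$$
F\ge\frac{1+\nu}{2}=\frac12+\frac{S-2}{4(\sqrt2-1)}. \tag{7}
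$$

*No larger fidelity can be guaranteed.*

Optimality is Eq. (6) with $p=P=P_{\rm in}=1$. Both extremal converters above are tested with a perfect source and ideal measurements for Alice. A second CHSH value, measured with the converter bypassed, can thus improve neither Eq. (1) nor Eq. (7).

To prove Eq. (7), we first show that the source may be taken real and not too unbalanced. Choose a block $j$ whose CHSH value is at least $S$, and put $\mathcal N=\mathcal E\Xi_j$. Choose the basis of its input qubit so that the two Hermitian matrices $\mathcal N^\dagger(B_0)$ and $\mathcal N^\dagger(B_1)$ are real. Then $\widetilde W=(\mathrm{id}\otimes\mathcal N^\dagger)(W)$ is a real symmetric $4\times4$ matrix. By Eq. (2), its largest eigenvalue obeys $\widetilde S\ge S$. After real changes of local bases, a corresponding eigenvector is $|\psi\rangle=\sqrt\lambda|00\rangle+\sqrt{1-\lambda}|11\rangle$ with $\lambda\ge\frac12$. The Kadison-Schwarz inequality for the unital CP map $\mathrm{id}\otimes\mathcal N^\dagger$ gives

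$$
\lambda\widetilde S^2=\langle\psi|\widetilde W|00\rangle^2\le\langle00|\widetilde W^2|00\rangle\le\langle00|(\mathrm{id}\otimes\mathcal N^\dagger)(W^2)|00\rangle=4 .
$$

The last step holds because $W^2=4-[A_0,A_1]\otimes[B_0,B_1]$, and the real antisymmetric matrix $[A_0,A_1]$ has zero diagonal. Hence $\lambda\le\cos^2(\pi/8)$. We can therefore write $|\psi\rangle=M|\phi^+\rangle$, where $M$ is a positive matrix on Alice's qubit that in any real basis satisfies

$$
M^2=\mathbb 1+r_xX+r_zZ,\qquad r^2:=r_x^2+r_z^2\le\tfrac12,\qquad m:=\det M=\sqrt{1-r^2}. \tag{8}
$$

The core of the proof is a two-qubit inequality. *Let $M$ satisfy Eq. (8), and let $W$ be the CHSH operator of any pair of blocks. For every two-qubit operator $J\ge0$ there is a trace-preserving qubit channel $\mathcal D$ with*

$$
2\langle\phi^+|(\mathrm{id}\otimes\mathcal D)(J)|\phi^+\rangle\ge\operatorname{tr}JQ,\qquad Q=\mathbb 1+\frac{M(W-2)M}{2\kappa}. \tag{9}
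$$

Given this, let $J_k$ be the diagonal blocks of $(\mathrm{id}\otimes\mathcal N)(\phi^+)$. We inject with $\Xi_j$, measure $k$ at the output and apply the corresponding $\mathcal D_k$. Since $\sum_k\operatorname{tr}J_k=1$ and $\sum_k\operatorname{tr}(MJ_kMW_k)=\widetilde S$, summing Eq. (9) gives $2F\ge1+(\widetilde S-2)/2\kappa$. This implies Eq. (7).

To establish Eq. (9), we use the duality of König, Renner and Schaffner [14]. It states that the maximum of the left side over $\mathcal D$ equals the least $\operatorname{tr}\sigma$ with $J\le\mathbb 1\otimes\sigma$. By homogeneity, it suffices to show that $\operatorname{tr}JQ\le1$ whenever $0\le J\le\mathbb 1\otimes\sigma$ and $\sigma$ is a state of Bob's qubit. As $Q$ is real, we may average $J$ and $\sigma$ with their complex conjugates and so take $\sigma$ real. Every admissible $J$ has the form $\sqrt\sigma\,T\sqrt\sigma$ with $0\le T\le\mathbb 1$. The worst case is therefore

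$$
J=\sqrt\sigma\,\Pi\sqrt\sigma,
$$

where $\Pi$ is the real projector onto the positive part of $\sqrt\sigma Q\sqrt\sigma$.

This projector has rank at most two. Indeed,

$$
M^{-1}QM^{-1}=\Big(\frac1{m^2}-\frac1\kappa\Big)\mathbb 1+\Big(\frac W{2\kappa}-\frac{r_xX_A+r_zZ_A}{m^2}\Big).
$$

The first term is negative, since $m^2\ge\frac12>\kappa$. The second anticommutes with $Y_A$, so its spectrum is symmetric about zero. The sum has at most two positive eigenvalues, and a congruence cannot increase their number.

We treat ranks one and two with an identity of Toner and Verstraete [15]; rank zero is trivial. Purify $\tau=MJM$ by a real vector $|\chi\rangle=|\chi_0\rangle|0\rangle+|\chi_1\rangle|1\rangle$, using a third qubit $E$. Let $t=\operatorname{tr}\tau$ and $y_{AB}=\langle\chi|Y_AY_B|\chi\rangle$, and define $y_{AE}$ and $y_{BE}$ likewise. Let $\Sigma$ be the sum of the squared $XX,XZ,ZX,ZZ$ correlations of $\tau$, and let $\mathbf t_A,\mathbf t_B$ be its Bloch vectors, all unnormalized. Evaluating $4\operatorname{tr}(\tau Y_A\tau Y_A)$ once in the Pauli basis and once from $\chi$ gives

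$$
t^2-|\mathbf t_A|^2+|\mathbf t_B|^2-\Sigma+y_{AB}^2=8|\langle\chi_0|Y_A|\chi_1\rangle|^2=2y_{AE}^2 .
$$

We add the same relation with $A$ and $B$ exchanged, and use $\operatorname{tr}\tau W\le2\sqrt\Sigma$. The result is

$$
\operatorname{tr}JQ\le\operatorname{tr}J+\frac{\sqrt{t^2-\Delta}-t}{\kappa},\qquad \Delta=y_{AE}^2+y_{BE}^2-y_{AB}^2. \tag{10}
$$

For rank one, $J=|v\rangle\langle v|$ with $|v\rangle=\sqrt\sigma|e\rangle$ and $e$ a unit vector. Viewed as a $2\times2$ matrix, $v$ has trace norm $\|v\|_1\le\|e\|_2\|\sqrt\sigma\|_2=1$. Here $y_{AE}=y_{BE}=0$ and $|y_{AB}|=2m|\det v|\le t$. Hence $\sqrt{t^2-\Delta}\le t+\kappa|y_{AB}|$, and

$$
\operatorname{tr}JQ\le\|v\|_2^2+2|\det v|=\|v\|_1^2\le1 .
$$

For rank two, we first bring $\Pi$ to a normal form. Real $2\times2$ matrices split into the orthogonal planes $\operatorname{span}\{\mathbb 1,iY\}$ and $\operatorname{span}\{Z,X\}$, which real local rotations turn by independent angles. Choose an orthonormal basis $e_0,e_1$ of the range of $\Pi$ whose projections on the first plane are orthogonal. Their projections on the second plane are then orthogonal too. After local rotations, which preserve the form of $Q$, we thus have

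$$
|e_0\rangle=\cos\varphi_0|00\rangle+\sin\varphi_0|11\rangle,\qquad |e_1\rangle=\cos\varphi_1|01\rangle+\sin\varphi_1|10\rangle .
$$

Let $a,a'$ be the sine and cosine of $\varphi_1+\varphi_0$, and let $b,b'$ be those of $\varphi_1-\varphi_0$. Write $\sigma=(\mathbb 1+s_xX+s_zZ)/2$, $n=\sqrt{1-s_x^2-s_z^2}$ and $h=abs_z$. We take $|\chi\rangle=M\sqrt\sigma\,(|e_0\rangle|0\rangle+|e_1\rangle|1\rangle)$. Using $MYM=mY$ and $\sqrt\sigma Y\sqrt\sigma=nY/2$, direct evaluation gives

$$
\begin{aligned}
\operatorname{tr}_BJ&=\tfrac12\big[(1+h)\mathbb 1+a'b'Z+ab's_xX\big], & y_{AB}&=mn\,a'b,\\
y_{AE}&=-m(b+as_z), & y_{BE}&=-n(a'+b'r_z).
\end{aligned}
$$

In particular $\operatorname{tr}J=1+h$, and

$$
\Delta=m^2(b+as_z)^2-n^2\Gamma,\qquad \Gamma=m^2a'^2b^2-(a'+b'r_z)^2 .
$$

Since $t>0$ and $\sqrt{t^2-\Delta}\le t-\Delta/2t$, Eq. (10) shows that it remains to prove

$$
\Delta\ge2\kappa ht. \tag{11}
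$$

We need two bounds on $t$. From $J\le\mathbb 1\otimes\sigma$ we get $t\le\operatorname{tr}M^2=2$. In the other direction, $t^2\ge4\det\operatorname{tr}_B\tau=m^2[(b+as_z)^2+a^2b'^2n^2]$. Together,

$$
mn|ab'|\le t\le2. \tag{12}
$$

We also need three bounds on $\Gamma$:

$$
\Gamma\le m^2a'^2b^2,\qquad\Gamma\le r^2a^2b^2,\qquad\Gamma\le m^2b'^2b^2. \tag{13}
$$

The first is immediate. The second follows from $m^2\le1-r_z^2$ and the identity

$$
(1-r_z^2)a'^2b^2-(a'+b'r_z)^2=r_z^2a^2b^2-(a'b'+r_z)^2 .
$$

For the third, put $d=1-m^2b^2$, so that $r_z^2\le d\le1$. Then

$$
m^2b'^2b^2-\Gamma=d\,a'^2+2r_za'b'+(r_z^2+1-d)\,b'^2 .
$$

This quadratic form in $(a',b')$ has nonnegative diagonal entries and determinant $(1-d)(d-r_z^2)\ge0$, so it is nonnegative.

Now let $\ell=n^2\max\{\Gamma,0\}$. Averaging the first two bounds in Eq. (13), with weights $r^2$ and $m^2$, gives the first inequality below. The geometric mean of the last two bounds, combined with Eq. (12), gives the second:

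$$
\ell\le r^2m^2b^2,\qquad \ell\le r\,t\,b^2. \tag{14}
$$

If $h\ge0$, the first of these yields

$$
\Delta\ge m^2\big(m^2b^2+2h+a^2s_z^2\big)\ge2m^2(1+m)h\ge4\kappa h\ge2\kappa ht,
$$

because $2m^2(1+m)\ge1+1/\sqrt2>4\kappa$.

If $h<0$, Eq. (11) is obvious unless $\ell>0$, which requires $r>0$. Put $\zeta=-as_z/b>0$, so that $h=-\zeta b^2$. By Eq. (14),

$$
\begin{aligned}
\Delta-2\kappa ht&=m^2b^2(1-\zeta)^2+2\kappa tb^2\zeta-\ell\\
&\ge\frac{\ell}{r^2}\big[(1-\zeta)^2+2\kappa r\zeta-r^2\big]\ge\frac\ell r\big[2\kappa-(1+\kappa^2)r\big],
\end{aligned}
$$

where the last step minimizes over $\zeta$. The final expression is nonnegative, since $r\le1/\sqrt2=2\kappa/(1+\kappa^2)$. This proves Eq. (11), and with it Eqs. (9) and (7).

Some restriction on $S$ is necessary in Eq. (7). Partially entangled inputs are known to reveal nonlocality that $\phi^+$ misses [16], and they can do so even when the fidelity is classical. Consider a converter with a qubit input and three orthogonal output sectors. In the first it acts with the Kraus operator $K=\operatorname{diag}(1,6)/\sqrt{48}$. In the second it erases any input, with probability $1/4$. In the third it reports the input $|0\rangle$, with the remaining probability $35/48$.

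Take the source $(6|00\rangle+|11\rangle)/\sqrt{37}$ with $A_0=Z$ and $A_1=X$. The first sector then contains $\phi^+$ with probability $3/74$. If Bob measures optimally there and answers $+1$ elsewhere, he obtains $S=(70+3\sqrt2)/37>2$. On the other hand, the map $\operatorname{tr}(\cdot)\,\omega-\mathcal E$ is CP for $\omega=(\operatorname{tr}K)K\oplus\frac14\oplus\frac{35}{48}$, and $\operatorname{tr}\omega=2$. Every trace-preserving interface therefore has $\Omega\le\frac12\mathbb 1\otimes\Lambda(\omega)$, and so $F\le\frac12$. A CHSH violation alone does not guarantee that deterministic conversion beats measuring and resending.

Table I evaluates Eq. (1) for published Bell values. For the up-converter of Ref. [1], the Bell value alone gives a conversion fidelity of 92.1%. For comparison, tomography with trusted analyzers gave a raw output-state fidelity of 93.8% there. For the converter of Ref. [5], the certified fidelity rises from 84.0% to 91.4%, while the certified success probability goes from $3.1\times10^{-6}$ to about $2.7\times10^{-6}$. Without any shared randomness, Eq. (5) still gives 90% at $P\ge4\times10^{-7}$. Near the maximum, at $S=2\sqrt2-\epsilon$, the certified error falls from $0.69\,\epsilon$ to about $0.35\,\epsilon$.

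| Device | $S$ | Earlier bound $F_K$ | Eq. (1), $u=1$ | Eq. (1), $u=\nu/c$ | $\nu/c$ |
|---|---|---|---|---|---|
| Up-converter [1] | 2.615 | 85.2% | 87.1% | 92.1% | 0.88 |
| Telecom converter [5] | 2.598 | 84.0% | 86.0% | 91.4% | 0.87 |
| Memory analyzed in [6] | 2.64 | 86.9% | 88.6% | 93.0% | 0.89 |

*Table I. Certified fidelities, rounded down, assuming weak fair sampling and identical rounds. The value of $S$ from Ref. [5] is a 99% lower confidence bound. The other two are central values.*

In summary, we have found the best fidelity that a CHSH value guarantees for a frequency converter. For heralded conversion the answer covers every violation and every efficiency up to the observed one. For deterministic conversion it covers $S\ge S_0\approx2.165$, which includes the whole range in which the earlier bound from the output test was nontrivial. As in all self-testing, the results establish that a suitable interface exists; they do not describe how to build it. They apply equally to memories, fibers and transducers.

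Three questions remain open. The deterministic curve for $2<S<S_0$ is unknown, although our example shows that it must leave the straight line. We do not know whether the efficiency in Eq. (1) can be reached without the shared random bit. Finally, Ref. [5] allows for rounds that are not identical, and the nonlinear part of Eq. (1) has yet to be extended to that setting.

---

[1] S. Ramelow, A. Fedrizzi, A. Poppe, N. K. Langford, and A. Zeilinger, Phys. Rev. A **85**, 013845 (2012); arXiv:1106.1867.

[2] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[3] T. van Leent *et al.*, Phys. Rev. Lett. **124**, 010510 (2020); E. Arenskötter *et al.*, npj Quantum Inf. **9**, 34 (2023).

[4] P. Sekatski, J.-D. Bancal, S. Wagner, and N. Sangouard, Phys. Rev. Lett. **121**, 180505 (2018); arXiv:1802.02170.

[5] M. Bock, P. Sekatski, J.-D. Bancal, S. Kucera, T. Bauer, N. Sangouard, C. Becher, and J. Eschner, arXiv:2304.09517.

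[6] P. Sekatski, J.-D. Bancal, M. Ioannou, M. Afzelius, and N. Brunner, Phys. Rev. Lett. **131**, 170802 (2023); arXiv:2304.10408.

[7] S. Neves *et al.*, arXiv:2304.09605.

[8] V. Barizien *et al.*, arXiv:2610.08445.

[9] J. Kaniewski, Phys. Rev. Lett. **117**, 070402 (2016); arXiv:1604.08176, including Appendix C.

[10] X. Valcarce, P. Sekatski, D. Orsucci, E. Oudot, J.-D. Bancal, and N. Sangouard, Quantum **4**, 246 (2020); arXiv:1910.04606.

[11] C.-E. Bardyn, T. C. H. Liew, S. Massar, M. McKague, and V. Scarani, Phys. Rev. A **80**, 062327 (2009); see also M. McKague, arXiv:1006.2352.

[12] D. Orsucci, J.-D. Bancal, N. Sangouard, and P. Sekatski, Quantum **4**, 238 (2020).

[13] See, e.g., S. Pironio *et al.*, New J. Phys. **11**, 045021 (2009).

[14] R. König, R. Renner, and C. Schaffner, IEEE Trans. Inf. Theory **55**, 4337 (2009).

[15] B. Toner and F. Verstraete, arXiv:quant-ph/0611001.

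[16] R. Pal and S. Ghosh, J. Phys. A **48**, 155302 (2015); arXiv:1306.3151.
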